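\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Av}{Av}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Cr}[Tm]{Corollary}
\newtheorem{Lm}[Tm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[Tm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Galerkin reconstruction from few samples]{Galerkin reconstruction in reproducing kernel spaces from an optimal number of samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Jiang and Sun proved that Galerkin reconstruction in a reproducing kernel subspace of $L^p$ is quasi-optimal when the samples form a fine mesh. We remove the mesh condition and determine how many samples are needed. For $1<p<\infty$, a number proportional to the local dimension of the signal space suffices, whatever the modulus of continuity of the kernel. For symmetric kernels of Schur norm $\kappa$ the oversampling factor is $O(\kappa^{\max(p,p')-2})$, and this order is optimal. For $p=1$ and $p=\infty$ no fixed oversampling factor suffices. For $p=\infty$, trial and test spaces of dimension $n$ with inf-sup constant $1/\lambda$, and $O(n^{1+b})$ samples, $0<b<1$, the best quasi-optimality constant that a linear method can guarantee has exact order $\lambda^{\lceil 1/b\rceil}$.
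\end{abstract}

\maketitle

\section{Introduction}

Classical sampling theory ties the number of samples to the number of degrees of freedom of a signal. This is well understood for bandlimited signals and shift-invariant spaces \cite{AG}. In reproducing kernel Hilbert spaces, the averaged trace of the kernel is a necessary sampling density \cite{FGHKR}. We ask whether a comparable number of samples is sufficient for quasi-optimal linear reconstruction in $L^p$.

We work in the setting of Cheng, Jiang and Sun \cite{CJS}. Let
$T_0f(x)=\int_{\RR^d}K(x,y)f(y)dy$ be a nonzero idempotent operator with a real kernel satisfying
\begin{equation}\label{kernel}
\kappa:=\|K\|_{\cW}<\infty\quad\text{and}\quad \lim_{\delta\to0}\|\omega_\delta(K)\|_{\cW}=0.
\end{equation}
Here $\|K\|_{\cW}=\max\{\sup_x\|K(x,\cdot)\|_1,\sup_y\|K(\cdot,y)\|_1\}$ and
$$\omega_\delta(K)(x,y)=\sup_{|x'|,|y'|\le\delta}|K(x+x',y+y')-K(x,y)|.$$
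Signals belong to $V_{K,p}=\{f\in L^p:T_0f=f\}$. We use the continuous representatives of $K$ and of the signals. A trial space $U\subset V_{K,p}$ and a test space $\tilde U\subset L^{p'}$, $p'=p/(p-1)$, are assumed to satisfy the inf-sup condition
\begin{equation}\label{infsup}
\sup_{g\in\tilde U,\ \|g\|_{p'}\le1}|\langle f,g\rangle|\ge D_4\|f\|_p,\quad f\in U.
\end{equation}

A \emph{weighted sampling set} is a measure $\mu=\sum_{i=1}^Nw_i\delta_{\gamma_i}$ with $w_i>0$, and we write $\#\mu=N$. Its \emph{pre-reconstruction operator} is
$$S_\mu f=\sum_{i=1}^Nw_if(\gamma_i)K(\cdot,\gamma_i).$$
The \emph{Galerkin reconstruction} $Rf\in U$ associated with an operator $S$ on $V_{K,p}$ is defined by
\begin{equation}\label{galerkin}
\langle SRf,g\rangle=\langle Sf,g\rangle,\quad g\in\tilde U.
\end{equation}
It is computed by the approximation-projection algorithm
\begin{equation}\label{algorithm}
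g_0=PSf,\qquad g_{j+1}=g_j-PSg_j+g_0,
\end{equation}
where the \emph{oblique projection} $P:V_{K,p}\to U$ is determined by $\langle Pf,g\rangle=\langle f,g\rangle$, $g\in\tilde U$.

Let $E(U,F)=\sup_{0\ne f\in U}\|f\|_{L^p(\RR^d\setminus F)}/\|f\|_p$ be the residue of $U$ outside $F$. The main result of \cite[Theorems 3.1 and 3.6]{CJS} concerns weights $w_i=|I_i|$, where the sets $I_i\subset B(\gamma_i,\delta)$ partition $F=\bigcup_iB(\gamma_i,\delta)$. It says that, for $S=S_\mu$, the reconstruction \eqref{galerkin} is quasi-optimal and \eqref{algorithm} converges, provided that $P$ exists and
\begin{equation}\label{old}
\kappa E(U,F)+\|\omega_\delta(K)\|_{\cW}\big(1+\kappa+\|\omega_\delta(K)\|_{\cW}\big)<D_4.
\end{equation}
This requires at least $|F|/|B(0,\delta)|$ samples, with $\delta$ dictated by $D_4$ and by the modulus of continuity of $K$.

We measure the degrees of freedom in $F$ by the \emph{local dimension}
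\begin{equation}\label{localdim}
m_K(F)=\max\Big\{1,\int_F\rho_K(x)dx\Big\},\qquad \rho_K(x)=\sup\frac{|f(x)|^q}{\|f\|_q^q}.
\end{equation}
The supremum is over $q\in\{1,2\}$ and nonzero $f\in V_{K,q}\cup V_{K^*,q}$, where $K^*(x,y)=K(y,x)$. For a symmetric kernel with constant diagonal, $\rho_K(x)=K(x,x)$. Put
$$p^*=\max(p,p'),\qquad \beta=\|T_0\|_{L^2\to L^2}\in[1,\kappa],$$
so that $\beta=1$ for symmetric kernels. Our results are as follows.

\begin{itemize}
\item For $1<p<\infty$, condition \eqref{old} can be replaced by
$(1+\varepsilon)\kappa E(U,F)<D_4$, using only
$$C_p\,\varepsilon^{-p^*}\beta^2\kappa^{p^*-2}\,m_K(F)$$
suitably chosen samples. The same samples serve all pairs $(U,\tilde U)$.
\item The factor $\kappa^{p^*-2}$ is optimal. For $p\ne2$ and a small constant in place of $C_p$, the best condition number can jump from $O(\kappa^3)$ to $\exp(c\kappa/\log\kappa)$.
\item For $p=\infty$, condition \eqref{old} can be dropped altogether. Let $\dim U=\dim\tilde U=n$, $\tilde U\subset V_{K^*,1}$ and $\lambda=1/D_4$. Then $O(n^{1+1/k})$ samples give the quasi-optimality constant $4(4\lambda)^k$. With $n^{1+b}$ samples, $b<1/k$, every linear reconstruction may have norm at least $(\lambda/128)^{k+1}$. A similar trade-off holds for $p=1$.
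\end{itemize}

Every sampling set satisfying \eqref{old} has at least $m_K(F)/4$ points, and it may need exponentially more. For example, let $K=\sum_{j\ge1}\phi_j\otimes\phi_j$, where the $\phi_j$ are $L^2$-normalized dilates of a smooth bump to disjoint cubes of side $2^j$. For $U={\rm span}\{\phi_1,\dots,\phi_n\}$, condition \eqref{old} forces $c2^{nd}$ samples, while our results use $O(n)$ when $1<p<\infty$.

Small oscillation conditions like \eqref{old} also underlie \cite{FR,NS}. Li, Sun and Xian \cite{LSX} use $O(|F|\log|F|)$ random samples, with constants that depend on the regularity of $K$. For $p=2$, linear sample counts come from spectral sparsification and the Kadison--Singer theorem \cite{BSS,MSS,CDKU}, so our contribution concerns $p\ne2$. The $L^p$ norm on an $n$-dimensional space can be discretized with $O(n\log n)$ points for $p=1$ \cite{T90}, with $O(n)$ points for $1<p<2$ \cite{DK}, and with $O(n^{p/2}\log n)$ points for $p>2$ \cite{BLM}. Discretizing the norm does not provide a bounded linear reconstruction, as our lower bounds show. In the uniform norm, Krieg, Pozharska, Ullrich and Ullrich \cite{KPUU} obtain the constant $O(\sqrt n)$ from $2n$ samples, and a bounded constant may require exponentially many samples \cite{KKT}. We show that \eqref{infsup} reduces the latter number to $n^{1+b}$.

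The paper is arranged as follows. Section \ref{sub.sec} proves a subsampling theorem that controls a bilinear form and a positive kernel at the same time. Section \ref{rks.sec} applies it to Galerkin reconstruction (Theorem \ref{main.tm}, Corollary \ref{galerkin.cr}, Theorems \ref{infty.tm} and \ref{one.tm}). Section \ref{lower.sec} contains the lower bounds (Theorems \ref{lowerp.tm} and \ref{lowerend.tm}). The letters $C,c$ denote positive absolute constants, and $C_p,c_p$ depend only on $p$.

\section{Subsampling in measure spaces}\label{sub.sec}

Let $(X,\nu)$ be a $\sigma$-finite measure space with measurable points, and let $\mu_0$ be a finitely supported positive measure on $X$. Let $\rho:X\to[0,\infty)$ and $m\ge\max\{1,\int\rho\,d\mu_0\}$. We consider real Hilbert spaces $\cH_1,\cH_2$ of functions on $X$ such that
\begin{equation}\label{hyp1}
|f(x)|^2\le\rho(x)\|f\|^2,\qquad \int f^2d\mu_0\le4\|f\|^2,\qquad f\in\cH_1\cup\cH_2,
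\end{equation}
and a symmetric measurable kernel $a\ge0$ such that, for some $L>0$ and all $x,y\in X$,
\begin{equation}\label{hyp2}
a(x,y)\le L\rho(x),\qquad \int a(\cdot,y)\,d(\nu+\mu_0)\le L.
\end{equation}

\begin{Tm}\label{sub.tm}
There is an absolute constant $A_*$ with the following property. For every $A\ge A_*$ there is a positive measure $\mu$, carried by at most $2Am$ atoms of $\mu_0$, such that
\begin{itemize}
\item[(i)] $\int\rho\,d\mu\le2m$;
\item[(ii)] $|\int fg\,d(\mu-\mu_0)|\le CA^{-1/2}\|f\|\|g\|$ for $f\in\cH_1$, $g\in\cH_2$;
\item[(iii)] the integral operator with kernel $a$ has norm at most $CL$ on $L^q(\nu+\mu)$ whenever $q^*\le A^{1/4}$.
\end{itemize}
Suppose in addition that $\rho\ge\rho_0>0$, that $\dim\cH_2<\infty$, and that a bounded set $\mathcal G\subset\cH_2$ containing $0$ is given. Let $\xi$ be a standard Gaussian vector in $\cH_2$. Then we may also require
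\begin{itemize}
\item[(iv)] $\sup_{g\in\mathcal G}\int|g|\,d(\mu-\mu_0)\le C(\rho_0A)^{-1/2}\,\EE\sup_{g\in\mathcal G}\langle\xi,g\rangle$.
\end{itemize}
\end{Tm}

The proof repeatedly deletes some atoms and doubles others, as in \cite{T90,RR}. The signs come from the next lemma. It is a variant of the barrier method of \cite{BSS} and of its online form in \cite{CMP}.

\begin{Lm}\label{sign.lm}
Let $v_1,\dots,v_N$ be vectors in a real Hilbert space with $\|v_i\|\le\eta/10$, where $0<\eta\le1/2$. There are random variables $\sigma_i\in\{-1,0,1\}$ such that $\mathbb P(\sigma_i=-1)\ge0.49$,
\begin{equation}\label{subgaussian}
\EE\exp\Big(\sum_ic_i\sigma_i\Big)\le\exp\Big(\frac12\sum_ic_i^2\Big),\quad c\in\RR^N,
\end{equation}
and, for every outcome and every vector $f$,
\begin{equation}\label{spectral}
\Big|\sum_i\sigma_i\langle v_i,f\rangle^2\Big|\le\eta\Big(\|f\|^2+\sum_i\langle v_i,f\rangle^2\Big).
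\end{equation}
\end{Lm}

\begin{proof}
Work in the span of the $v_i$ and put $M_0^\pm=\eta I$. At step $i$ let $\ell^\pm=\langle(M_{i-1}^\pm)^{-1}v_i,v_i\rangle$. If both numbers are at most $\eta$, let $\sigma_i$ be a new independent fair sign and put
$$M_i^\pm=M_{i-1}^\pm+(\eta\pm\sigma_i)v_iv_i^T.$$
Otherwise put $\sigma_i=0$ and $M_i^\pm=M_{i-1}^\pm$. Successive conditioning gives \eqref{subgaussian}. The matrices stay positive definite because $\ell^\pm\le1/2$ at each update. Positivity of $M_N^\pm$ gives \eqref{spectral}.

If $\ell=\langle M^{-1}v,v\rangle\le\eta$ and $z=\eta\pm1$ with a fair sign, then
$$(M+zvv^T)^{-1}=M^{-1}-\frac{z}{1+z\ell}M^{-1}vv^TM^{-1}$$
and
$$\EE\frac z{1+z\ell}=\frac{\eta-\ell+\ell\eta^2}{(1+\eta\ell)^2-\ell^2}\ge0.$$
Hence $\EE(M_i^\pm)^{-1}\le\eta^{-1}I$ for all $i$, and $\EE\ell^\pm\le\eta/100$ at every step. Markov's inequality gives $\mathbb P(\sigma_i=0)\le1/50$.
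\end{proof}

For (iv) we also use Talagrand's comparison theorem \cite{T87}, \cite[Section 8.6]{V}. If a continuous process $(Z_g)_{g\in\mathcal G}$ has $Z_0=0$ and satisfies
$\EE e^{t(Z_g-Z_h)}\le e^{t^2\tau^2\|g-h\|^2/2}$ for all real $t$, then
\begin{equation}\label{talagrand}
\EE\sup_{g\in\mathcal G}Z_g\le C\tau\,\EE\sup_{g\in\mathcal G}\langle\xi,g\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sub.tm}]
Let $v(x)\in\cH_1\oplus\cH_2$ represent the functional $(f,g)\mapsto f(x)+g(x)$. Then $\|v(x)\|^2\le2\rho(x)$. We construct measures $\mu_0,\mu_1,\dots$ whose atoms are either \emph{active} or \emph{frozen}. Initially all atoms are active, and the weight of a frozen atom never changes. Let $A_tm$ be the number of active atoms of $\mu_t$, and put
$$G_t=\int v\otimes v\,d\mu_t,\qquad h_t(y)=\int a(\cdot,y)\,d\mu_t.$$
We stop at the first $T$ with $A_T\le A$ and take $\mu=\mu_T$. We shall maintain
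\begin{equation}\label{invariant}
\int\rho\,d\mu_t\le2m,\qquad 1+\|G_t\|\le18.
\end{equation}

\emph{One step.} Suppose that $A_t>A$. At least three quarters of the active atoms $w_i\delta_{x_i}$ satisfy $w_i\rho(x_i)\le8/A_t$. Apply Lemma \ref{sign.lm} to the corresponding vectors $\sqrt{w_i}\,v(x_i)$, with $\eta=40A_t^{-1/2}$. Define $\mu_{t+1}$ by replacing these weights with $(1+\sigma_i)w_i$. Then
\begin{equation}\label{step1}
\|G_{t+1}-G_t\|\le40A_t^{-1/2}(1+\|G_t\|).
\end{equation}
Put $\epsilon_t=\exp(-A_t^{1/2}/8)$ and
$$Y_t=\big\{y\in X:\ h_{t+1}(y)-h_t(y)>A_t^{-1/4}(L+h_t(y))\big\}.$$
By \eqref{hyp2},
$$\sum_iw_i^2a(x_i,y)^2\le8Lh_t(y)/A_t\le2(L+h_t(y))^2/A_t.$$
So \eqref{subgaussian} gives $\mathbb P(y\in Y_t)\le\epsilon_t^2$ for every $y$. We freeze a surviving active atom $x$, with its new weight, if $x\in Y_t$ or
\begin{equation}\label{freeze}
\int_{Y_t}a(x,\cdot)\,d(\nu+\mu_t)>\epsilon_t(L+h_t(x)).
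\end{equation}
By Fubini's theorem and Markov's inequality, a given atom is frozen with probability at most $2\epsilon_t$.

Each of the following events has probability at least $0.95$.
\begin{itemize}
\item[(a)] At most $40\epsilon_tA_tm$ atoms are frozen in this step.
\item[(b)] $\int\rho\,d(\mu_{t+1}-\mu_t)\le mA_t^{-1/4}$.
\item[(c)] In the situation of (iv), that estimate holds with $\mu_{t+1}-\mu_t$ and $A_t$ in place of $\mu-\mu_0$ and $A$.
\end{itemize}
For (a) use Markov's inequality. For (b) use \eqref{subgaussian} and $\sum_iw_i^2\rho(x_i)^2\le16m^2/A_t$. For (c) apply \eqref{talagrand} and Markov's inequality to $Z_g=\sum_i\sigma_iw_i|g(x_i)|$, noting that
$$\sum_iw_i^2|g(x_i)-h(x_i)|^2\le\frac{8\|G_t\|}{\rho_0A_t}\|g-h\|^2.$$
The expected fraction of active atoms that are deleted is at least $0.49\cdot\frac34$. Thus, with probability at least $0.24$, one eighth or more are deleted. We fix an outcome for which this and (a)--(c) hold. Then $A_{t+1}\le\frac78A_t$.

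\emph{Summing the steps.} The numbers $A_t$, $t<T$, exceed $A$ and decrease geometrically. For $A_*$ large we therefore have $\sum_tA_t^{-1/2}\le CA^{-1/2}$ and
$$\sum_t40A_t^{-1/2}\le\sum_tA_t^{-1/4}\le\log2,\qquad \sum_t40\epsilon_tA_t\le1.$$
Since $\|G_0\|\le8$, \eqref{step1} and (b) give \eqref{invariant} by induction, and hence (i). They also give $\|G_T-G_0\|\le CA^{-1/2}$. Testing this on $(f,g)$ and $(f,-g)$ with $\|f\|=\|g\|=1$ proves (ii). Summing (c) proves (iv). By (a), $\mu$ has at most $(A+1)m$ atoms.

\emph{Proof of} (iii). For $y\in X$ let $b(y)$ be the first $t$ with $y\in Y_t$. For an atom $x$ of $\mu$ let $\phi(x)$ be the step in which it is frozen. In both cases the value is $T$ if there is no such step. By construction $\phi(x)\le b(x)$, and for $0\le t\le T$,
\begin{equation}\label{times}
h_t(y)\le3L\ \text{ if }t\le b(y),\qquad \mu\{x\}\le2\mu_t\{x\}\ \text{ if }\phi(x)\le t.
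\end{equation}
It suffices to bound $a$ on the disjoint union of $(X,\nu)$ and $({\rm supp}\,\mu,\mu)$. Put $\phi=-1$ on the first component. The block of $a$ on that component has norm at most $L$. Let $a'$ be the restriction of $a$ to pairs $(x,y)$ with $x$ in the second component and $\phi(y)\le\phi(x)$. The remaining blocks are dominated by $a'$ plus its transpose. The range of $q$ is invariant under duality, so it is enough to bound $a'$.

First consider its part on the pairs with $\phi(x)\le b(y)$. By \eqref{times}, its integrals in $y$ are at most $L+2h_{\phi(x)}(x)\le7L$. Its integrals in $x$ are at most $2h_{b(y)}(y)\le6L$. So this part has norm at most $7L$.

Next fix $t<T$ and consider the part on the pairs with $b(y)=t<\phi(x)$. Here $y\in Y_t$, $\phi(y)\le t$, and \eqref{freeze} fails for $x$. By \eqref{times}, the integrals in $y$ are at most $8L\epsilon_t$. The integrals in $x$ are at most
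$$h_T(y)\le3L\,2^{T-t}\le6LA_t^6,$$
because $(8/7)^{T-t-1}\le A_t$. Schur's test bounds the norm on $L^q$ by
$$8LA_t^6\epsilon_t^{1/q'}\le8LA_t^6\exp(-A_t^{1/4}/8).$$
The sum of these bounds over $t$ is at most $CL$.
\end{proof}

\section{Sampling and Galerkin reconstruction in $V_{K,p}$}\label{rks.sec}

We first record some properties of the function $\rho_K$ in \eqref{localdim}, which is lower semicontinuous and hence measurable. For $f\in V_{K,q}$ we have
\begin{equation}\label{osc}
|f(x')-f(x)|\le\int\omega_\delta(K)(x,y)|f(y)|dy,\quad |x'-x|\le\delta,
\end{equation}
and likewise for $K^*$. Averaging over a ball gives
$$\rho_K\le(1+\|\omega_\delta(K)\|_{\cW})^2/|B(0,\delta)|.$$
As $D_4\le1$, a set satisfying \eqref{old} has at least $m_K(F)/4$ points. If $\dim V_{K,2}=n$, then $m_K(F)\le4n$, as one sees from orthonormal bases for $q=2$ and Auerbach bases for $q=1$. For symmetric $K$, the inequality $\|f\|_2^2\le\|f\|_1\|f\|_\infty$ yields
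\begin{equation}\label{diagonal}
K(x,x)\le\rho_K(x)\le\sup_yK(y,y).
\end{equation}

Following \cite{CJS}, an operator $S$ on $V_{K,p}$ is \emph{admissible} for $(U,\tilde U)$ with bounds $D_1,D_2$ if
$\sup_{g\in\tilde U,\|g\|_{p'}\le1}|\langle Sf,g\rangle|$
is at least $D_1\|f\|_p$ on $U$ and at most $D_2\|f\|_p$ on $V_{K,p}$.

\subsection{The range $1<p<\infty$}

\begin{Tm}\label{main.tm}
Let $K$ satisfy \eqref{kernel}, let $1<p<\infty$ and $0<\varepsilon\le1$, and let $F\subset\RR^d$ be bounded and measurable. There are a weighted sampling set $\mu$ in $F$ with
\begin{equation}\label{count}
\#\mu\le C_p\,\varepsilon^{-p^*}\beta^2\kappa^{p^*-2}\,m_K(F)
\end{equation}
and a linear operator $Q:L^p\to V_{K,p}$ with $\|Q\|\le(1+\varepsilon)\kappa$ such that, for all $f\in V_{K,p}$,
\begin{align}
\|S_\mu f-f\|_p&\le\kappa\|f\|_{L^p(\RR^d\setminus F)}+\varepsilon\kappa\|f\|_p,\label{plain}\\
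\|QS_\mu f-f\|_p&\le\|Q\|\,\|f\|_{L^p(\RR^d\setminus F)}.\label{precond}
\end{align}
Moreover, for $f\in V_{K,p}$ and arbitrary data $y$ on the sampling set,
\begin{equation}\label{robust}
\|f\|_{L^p(\mu)}\le C\kappa\|f\|_p,\qquad \|S_\mu y\|_p\le C\kappa\|y\|_{L^p(\mu)}.
\end{equation}
\end{Tm}

This gives the conclusions of \cite[Theorems 3.1 and 3.6]{CJS} without the oscillation term in \eqref{old}.

\begin{Cr}\label{galerkin.cr}
Let $\mu$ and $Q$ satisfy \eqref{precond}, and put $S=QS_\mu$. Let $(U,\tilde U)$ be any pair satisfying \eqref{infsup} and
$$r:=D_4^{-1}\|Q\|E(U,F)<1.$$
Then $S$ is admissible with $D_1=(1-r)D_4$ and $D_2=1+\|Q\|$. If the oblique projection exists, then \eqref{galerkin} has a unique solution, \eqref{algorithm} converges to it with rate $r$, and
$$\|Rf-f\|_p\le\Big(1+\frac{1+\|Q\|}{(1-r)D_4}\Big)\inf_{h\in U}\|f-h\|_p,\quad f\in V_{K,p}.$$
\end{Cr}

\begin{proof}
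Admissibility follows from \eqref{infsup} and \eqref{precond}. By \eqref{infsup}, $\|P\|\le1/D_4$ and \eqref{galerkin} is equivalent to $PSRf=PSf$. On $U$ we have $\|I-PS\|\le r$. This gives unique solvability, convergence and $\|R\|\le D_2/D_1$. Finally $Rf-f=(R-I)(f-h)$ for $h\in U$.
\end{proof}

Using $QS_\mu$ amounts to using $S_\mu$ with the test space $Q^*\tilde U$. By \eqref{plain}, the same argument applies to $S_\mu$ and the original test space whenever $\kappa(E(U,F)+\varepsilon)<D_4$.

To prove Theorem \ref{main.tm} we need the following lemma. Given $\mu$, write $\Delta=\mu-\chi_Fdx$ and
$$\cE f=\int K(\cdot,y)\,T_0f(y)\,d\Delta(y),\quad\text{so that}\quad \cE=S_\mu T_0-T_0\chi_FT_0.$$
Let $\mathcal K$ be the integral operator with kernel $|K|$ with respect to $dx+\mu$.

\begin{Lm}\label{disc.lm}
Let $A\ge A_*$, let $\rho\ge\rho_K$ be bounded and measurable, and put $m=\max\{1,\int_F\rho\}$. There is a weighted sampling set $\mu$ in $F$ with $\#\mu\le2Am$ and $\int\rho\,d\mu\le2m$ such that
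\begin{align}
\|\cE f\|_2&\le C\beta A^{-1/2}\|f\|_2,&&f\in V_{K,2},\label{E2}\\
\|\mathcal K\|_{L^q(dx+\mu)\to L^q(dx+\mu)}&\le C\kappa,&&q^*\le A^{1/4}.\label{Kq}
\end{align}
\end{Lm}

\begin{proof}
Choose $\delta$ with $\|\omega_\delta(K)\|_{\cW}\le A^{-1/2}$. Up to a null set, partition $F$ into finitely many sets $I_i$ of positive measure and diameter at most $\delta$. Choose $x_i\in I_i$ with $|I_i|\rho(x_i)\le\int_{I_i}\rho$, and put $\mu_0=\sum_i|I_i|\delta_{x_i}$. Take $\cH_1=V_{K,2}$ and $\cH_2=V_{K^*,2}$. By \eqref{osc}, condition \eqref{hyp1} holds, and
$$\Big|\int fg\,d\mu_0-\int_Ffg\,dx\Big|\le3A^{-1/2}\|f\|_2\|g\|_2,\quad f\in\cH_1,\ g\in\cH_2.$$
Take $\nu=dx$ and $a=|K|+|K^*|$. The functions $K(\cdot,y)\in V_{K,1}$ and $K(y,\cdot)\in V_{K^*,1}$ have norm at most $\kappa$, so $a(x,y)\le2\kappa\rho(x)$. Also $\int a(\cdot,y)d\nu\le2\kappa$ and $\int a(\cdot,y)d\mu_0\le2(\kappa+1)$. Thus \eqref{hyp2} holds with $L=10\kappa$.

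Apply Theorem \ref{sub.tm}. Part (iii) gives \eqref{Kq}. Part (ii) gives \eqref{E2}, because $\langle\cE f,g\rangle=\int f\,T_0^*g\,d\Delta$ for $f\in V_{K,2}$ and $g\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.tm}]
Apply Lemma \ref{disc.lm} with $\rho=\rho_K$ and
$A=B_p\varepsilon^{-p^*}\beta^2\kappa^{p^*-2}$, where $B_p\ge\max\{A_*,(2p^*)^4\}$ will be chosen large. Then \eqref{robust} follows from \eqref{Kq}.

Since $T_0$ is idempotent, the kernel of $\cE^j$, $j\ge1$, is
$$\int\!\cdots\!\int K(x,y_1)K(y_1,y_2)\cdots K(y_j,z)\,d\Delta(y_1)\cdots d\Delta(y_j).$$
Thus $|\cE^jf|\le\mathcal K^{j+1}|f|$ everywhere, where $f$ is set to zero on the atoms of $\mu$. Together with \eqref{E2} this gives
\begin{equation}\label{powers}
\|\cE^j\|_{q\to q}\le(C\kappa)^{j+1},\qquad \|\cE^j\|_{2\to2}\le\kappa(C\beta A^{-1/2})^j
\end{equation}
for $q^*\le A^{1/4}$.

Suppose $p\ne2$. Take $q$ on the same side of $2$ as $p$, with $q^*=A^{1/4}$. Put $\theta=1-2/p^*$ and $\vartheta=\theta/(1-2/q^*)$. Then $1/p=\vartheta/q+(1-\vartheta)/2$ and $0\le\vartheta-\theta\le4A^{-1/4}$. By the Riesz--Thorin theorem, $\|\cE^j\|_{p\to p}\le C\kappa\tau^j$, where
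$$\tau=C\kappa^{\vartheta}(\beta A^{-1/2})^{1-\vartheta}
\le C\kappa^\theta(\beta A^{-1/2})^{1-\theta}(\kappa A^{1/2})^{4A^{-1/4}}.$$
Since $\kappa\le A^{1/(p^*-2)}$, the last factor is at most $2$ when $B_p$ is large. Hence $\tau\le CB_p^{-1/p^*}\varepsilon$. For $p=2$ the same bounds follow directly from \eqref{powers}. We can therefore choose $B_p$ so that
$$\sum_{j\ge1}\|\cE^j\|_{p\to p}\le\varepsilon\kappa.$$

Define $Q=T_0+\sum_{j\ge1}(-\cE)^j$. Then $\|Q\|\le(1+\varepsilon)\kappa$. As $T_0\cE=\cE T_0=\cE$, we have $QT_0=Q$ and $Q(T_0+\cE)=T_0$. For $f\in V_{K,p}$ it follows that
\begin{equation}\label{identity}
S_\mu f=f+\cE f-T_0(\chi_{\RR^d\setminus F}f),\qquad QS_\mu f=f-Q(\chi_{\RR^d\setminus F}f).
\end{equation}
These identities prove \eqref{plain} and \eqref{precond}.
\end{proof}

\begin{re}
A prescribed sampling set can be thinned in the same way. Let $\mu_0=\sum_i|I_i|\delta_{\gamma_i}$ satisfy \eqref{old}. Repeat the proofs with this $\mu_0$, with $\nu=dx+\mu_0$ and with $\Delta=\mu-\mu_0$. We obtain $\mu$ on a subset of the given points with $\|S_\mu-S_{\mu_0}\|\le\varepsilon\kappa$ on $V_{K,p}$. Its size obeys \eqref{count}, with the Riemann sum $\int\rho_K\,d\mu_0$ in place of $\int_F\rho_K$.
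\end{re}

\subsection{The endpoints}

For $p=\infty$ no residue condition is needed, and the number of samples depends only on the trial-test pair.

\begin{Tm}\label{infty.tm}
Let $U\subset V_{K,\infty}$ and $\tilde U\subset L^1$ have dimension $n$ and satisfy \eqref{infsup}. Put $\lambda=\kappa/D_4$ in general, and $\lambda=1/D_4$ if $\tilde U\subset V_{K^*,1}$. For every integer $k\ge1$ there is a weighted sampling set with
$$\#\mu\le Ck\lambda^2n^{1+1/k}$$
such that $S=S_\mu$ is admissible for $(U,\tilde U)$. The equations \eqref{galerkin} have a unique solution, \eqref{algorithm} converges to it exponentially, and
$$\|Rf-f\|_\infty\le4(4\lambda)^k\inf_{h\in U}\|f-h\|_\infty,\quad f\in V_{K,\infty}.$$
\end{Tm}

For $p=1$ we use the larger quantity $M_K(F)=\max\{1,|F|\sup\rho_K\}$, and we need a smaller residue than \eqref{old} does.

\begin{Tm}\label{one.tm}
Let $p=1$, let $F$ be bounded and measurable, and let $k\ge1$ be an integer. There are a weighted sampling set in $F$ with $\#\mu\le C\beta^2M_K(F)^{1+1/k}$ and an operator $Q:L^1\to V_{K,1}$ with $\|Q\|\le(C\kappa)^{k+2}$ that satisfy \eqref{precond}. Thus Corollary \ref{galerkin.cr} applies. The bounds \eqref{robust} hold with $C2^k$ in place of $C$.
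\end{Tm}

The proof of Theorem \ref{infty.tm} begins with a change of density in the spirit of Johnson and Jones \cite{JJ}. It uses the Kiefer--Wolfowitz theorem \cite{KW}, in the form used in \cite{KPUU}. For an $n$-dimensional space of bounded functions and $\eta>0$, there is a finitely supported probability measure $\pi$ with $\|u\|_\infty^2\le(n+\eta)\int u^2d\pi$ on that space.

\begin{proof}[Proof of Theorem \ref{infty.tm}]
Choose biorthogonal bases $u_i$ of $U$ and $\tilde g_i$ of $\tilde U$, and put $g_i=T_0^*\tilde g_i$. The operator $PT_0$ has kernel $\Pi(x,y)=\sum_iu_i(x)g_i(y)$. By \eqref{infsup}, its norm on $L^\infty$ is at most $\lambda$. Hence $\int|\Pi(x,y)|dy\le\lambda$ for all $x$.

\emph{Change of density.} The functions in $U$ are continuous. Smoothing the Kiefer--Wolfowitz measure therefore gives a strictly positive probability density $\pi_0$ with $\|u\|_\infty^2\le2n\int u^2\pi_0$ on $U$. Define
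$$\pi_{j+1}(y)=\frac1{2\lambda}\int|\Pi(x,y)|\pi_j(x)dx,\qquad \pi=\sum_{j\ge0}\pi_j,\qquad d\nu=\pi\,dx.$$
We have $\int\pi_j\le2^{-j}$. So $\nu(\RR^d)\le2$, and $\pi$ is finite everywhere because $\Pi$ is bounded. The kernel $H(x,y)=\Pi(x,y)/\pi(y)$ satisfies
$$\int|H(x,\cdot)|d\nu\le\lambda,\qquad \int|H(\cdot,y)|d\nu\le2\lambda.$$
It defines a projection onto $U$ of norm at most $2\lambda$ on $L^2(\nu)$. The second bound also shows that the functions $g_i/\pi$ are bounded. Moreover,
\begin{equation}\label{nikolskii}
\|u\|_\infty\le\sqrt{2n}\,\|u\|_{L^2(\nu)}\ \ (u\in U),\qquad \|H(x,\cdot)\|_{L^2(\nu)}\le\lambda\sqrt{8n}.
\end{equation}

Let $\cH_1=U$ and $\cH_2={\rm span}\{g_i/\pi\}$, with the norm of $L^2(\nu)$. Let $\mathcal G$ consist of $0$ and all $H(x,\cdot)$. Take $q=\log(8n)>2$. H\"older's inequality gives $\|H(x,\cdot)\|_{L^{q'}(\nu)}\le e\lambda$, so $\|u\|_\infty\le e\lambda\|u\|_{L^q(\nu)}$ on $U$. Apply this to the Gaussian function $u(x)=\langle\xi,H(x,\cdot)\rangle$, which lies in $U$. By \eqref{nikolskii},
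\begin{equation}\label{width}
\EE\sup_{g\in\mathcal G}\langle\xi,g\rangle\le e\lambda\,\EE\|u\|_{L^q(\nu)}\le C\lambda^2\sqrt{n\log(8n)}.
\end{equation}

\emph{Selection of the samples.} Put $A=Bk\lambda^2n^{1/k}$, with $B$ a large absolute constant. Let $\rho$ be $n$ plus the sum of the squares of orthonormal bases of $\cH_1$ and $\cH_2$. Then $\int\rho\,d\nu\le4n$. Let $\mu_0$ be an empirical measure of $\nu$ with the same total mass. The spaces are finite-dimensional, so by the law of large numbers we may assume that $\int\rho\,d\mu_0\le5n$ and
$$\int|g|d\mu_0\le2\int|g|d\nu,\qquad \Big|\int fg\,d(\mu_0-\nu)\Big|\le A^{-1/2}\|f\|\|g\|$$
for $f,g\in\cH_1\cup\cH_2$. Apply Theorem \ref{sub.tm} with $a=0$, $m=5n$ and $\rho_0=n$. Call the resulting measure $\mu'$, and put $\mu=\pi^{-1}\mu'$. Then $\#\mu\le10An$ and
$$PS_\mu f=\int H(\cdot,y)f(y)\,d\mu'(y).$$
By (iv), \eqref{width} and $\log(8n)\le4kn^{1/k}$, we have $\int|H(x,\cdot)|d\mu'\le3\lambda$ for all $x$. Thus $\|PS_\mu\|\le3\lambda$ on $V_{K,\infty}$.

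\emph{Inversion.} Let $D=PS_\mu-I$ on $U$, so $Du=\int H(\cdot,y)u(y)d(\mu'-\nu)(y)$. By (ii) and the $L^2(\nu)$ bound for $H$,
$$\|Du\|_{L^2(\nu)}\le C\lambda A^{-1/2}\|u\|_{L^2(\nu)}\le\tfrac12n^{-1/(2k)}\|u\|_{L^2(\nu)}.$$
In the uniform norm, $\|D^j\|\le(4\lambda)^j$ for all $j$. By \eqref{nikolskii}, also $\|D^j\|\le2^{1-j}$ for $j\ge k$. So the Neumann series for $(I+D)^{-1}$, which is the algorithm \eqref{algorithm}, converges exponentially, and
$$\|(I+D)^{-1}\|\le4(4\lambda)^{k-1}.$$
Since $\langle S_\mu f,g\rangle=\langle PS_\mu f,g\rangle$ for $g\in\tilde U$, the operator $S_\mu$ is admissible with $D_1=\frac14D_4(4\lambda)^{1-k}$ and $D_2=3\lambda$. The Galerkin reconstruction is $R=(I+D)^{-1}PS_\mu$. It is a projection onto $U$ of norm at most $3(4\lambda)^k$, and the error bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one.tm}]
Write $M=M_K(F)$ and $\bar\rho=\sup\rho_K$. Apply Lemma \ref{disc.lm} with $\rho\equiv\bar\rho$ and $A=B\beta^2M^{1/k}$, where $B$ is a large absolute constant. The mass of $|\Delta|$ is at most $3M/\bar\rho$, and $\|h\|_q\le\bar\rho^{\,1/q'}\|h\|_1$ for $h\in V_{K,1}$. For $f\in L^1$, $h=T_0f$ and $j\ge1$, H\"older's inequality gives
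$$\|\cE^jf\|_1\le\kappa(3M/\bar\rho)^{1/q'}\|\cE^{j-1}h\|_{L^q(dx+\mu)}.$$
First take $q'=A^{1/4}$. Then $M^{1/q'}\le2^k$, and \eqref{Kq} gives
$$\|\cE^j\|_{1\to1}\le3\cdot2^k\kappa^2(C\kappa)^j.$$
Next take $q=2$. By \eqref{E2} and \eqref{Kq},
$$\|\cE^j\|_{1\to1}\le C\kappa^3M^{1/2}\big(\tfrac12M^{-1/(2k)}\big)^{j-1}\le C\kappa^32^{-j},\quad j>k.$$
Thus $Q=T_0+\sum_{j\ge1}(-\cE)^j$ has norm at most $(C\kappa)^{k+2}$, and \eqref{identity} holds as before. H\"older's inequality with $q'=A^{1/4}$ also gives $\|h\|_{L^1(\mu)}\le C2^k\kappa\|h\|_1$. The bound $\|S_\mu y\|_1\le\kappa\|y\|_{L^1(\mu)}$ is immediate.
\end{proof}

\section{Optimality of the number of samples}\label{lower.sec}

Fix a smooth function $\varphi$ supported in $(0,1)^d$ with $0\le\varphi\le2$ and $\|\varphi\|_2=1$. Put
$$K_0(x,y)=\sum_{i\in\ZZ^d}\varphi(x-i)\varphi(y-i).$$

For $p<\infty$ the factor $m_K(F)$ is needed even when $\dim U=1$. Let $U$ be spanned by the sum $u$ of $m$ distinct integer translates of $\varphi$. Let $F$ be the union of their cubes, so that $m\le m_{K_0}(F)\le2m$. Given $N$ sampling points, let $f$ be the sum of those translates whose cubes contain a sampling point. Then $f$ and $u$ have the same samples. A method with quasi-optimality constant $C_0$ must return $u$ for $f$, and hence $N\ge m/(1+C_0)^p$.

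An $n$-dimensional space is always determined by $n$ exact samples, so the oversampling factor is a question of stability. For such a space $U\subset L^p$, define
$$\cond_p(U,N)=\inf\|J\|\,\|\Lambda\|.$$
The infimum is over all weighted sampling sets with $\#\mu\le N$, with $J:U\to L^p(\mu)$ the sampling map, and over all linear $\Lambda:L^p(\mu)\to U$ with $\Lambda J=I$. Suppose that $K$ is symmetric and $U=V_{K,p}$ has dimension $n$ and bounded support. Then Theorem \ref{main.tm} gives
$$\cond_p\big(U,C_p\kappa^{p^*-2}n\big)\le C\kappa^3,\quad 1<p<\infty.$$

\begin{Tm}\label{lowerp.tm}
Let $1<p<\infty$, $p\ne2$. For every sufficiently large $\kappa$ there is a smooth, compactly supported, symmetric idempotent kernel $K$ with $\|K\|_{\cW}\le\kappa$ such that $U=V_{K,p}$ has finite dimension $n$ and
$$\cond_p\big(U,c_p\kappa^{p^*-2}n\big)\ge\exp(c_p\kappa/\log\kappa).$$
\end{Tm}

\begin{Tm}\label{lowerend.tm}
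Let $k\ge1$ be an integer, $0<b<1/k$, $\lambda\ge16$ and $\kappa\ge32$. For all sufficiently large $n$ the following hold.
\begin{itemize}
\item[(i)] There are $n$-dimensional spaces $U\subset V_{K_0,\infty}$ and $\tilde U\subset V_{K_0,1}$ satisfying \eqref{infsup} with $D_4=1/\lambda$, such that every linear projection $R:V_{K_0,\infty}\to U$ depending on at most $n^{1+b}$ samples has $\|R\|\ge(\lambda/128)^{k+1}$.
\item[(ii)] There is a smooth symmetric idempotent kernel $K$ of rank $n$, supported in a bounded set $F\times F$, with $\|K\|_{\cW}\le\kappa$, $M_K(F)\le8n$ and
$$\cond_1(V_{K,1},n^{1+b})\ge(2^{-11}\kappa)^{(k+1)/2}.$$
\end{itemize}
\end{Tm}

A quasi-optimal linear reconstruction $R$ is a projection, and its quasi-optimality constant is at least $\|R\|-1$. Let $0<b<1$. Apply Theorem \ref{infty.tm} with $k=\lceil1/b\rceil$, and part (i) with $k=\lceil1/b\rceil-1$ and a slightly larger $b$. It follows that the best constant one can guarantee from $O(n^{1+b})$ samples, for fixed $\lambda$ and $n\to\infty$, is $\lambda^{\lceil1/b\rceil}$ up to factors depending only on $b$.

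Both theorems use the range of a sparse random matrix. We write $\delta_v$ for the unit vectors of $\RR^n$, call the indices $v$ \emph{vertices}, and write $\Av_e$ for the average over the rows $e$.

\begin{Lm}\label{matrix.lm}
Let $0<\epsilon\le1/2$, $\theta=\lceil14/\epsilon\rceil$, $c_0=2^{-21}$ and $n\ge n_0(\epsilon)$. Let $s=\lceil7\log_2n\rceil$, $1\le\ell\le s$ and $\alpha=\ell/s$. There are $n^6$ rows
$$\psi_e=\delta_{v(e)}+\alpha\sum_{u\in S_e}\pm\delta_u,\qquad |S_e|=s,\quad v(e)\notin S_e,$$
with the following properties.
\begin{itemize}
\item[(a)] Any $j$ of the sets $S_e$ cover at least $0.9sj$ vertices if $j\le c_0n/s$, and at least $(s-\theta)j$ vertices if $j\le n^{1-\epsilon}$.
\item[(b)] For $z\in\RR^n$ and every set $Z$ of at most $n/(2s)$ vertices,
$$\frac{\ell}{4n}\sum_{v\in Z}|z_v|\le\Av_e|\psi_e\cdot z|\le\frac{4\ell}n\|z\|_1.$$
\item[(c)] The matrices $G=\frac n{1+\alpha\ell}\Av_e\psi_e\psi_e^T$ and $G'=n\Av_e\delta_{v(e)}\psi_e^T$ differ from $I$ by at most $1/(2n)$ in each entry. In particular, their inverses have norm at most $2$ on every $\ell^q$.
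\end{itemize}
\end{Lm}

\begin{proof}
Choose the rows independently, with uniform $S_e$, $v(e)$ and signs. We show that each property holds with probability tending to one.

Expose the vertices of $j$ fixed sets $S_e$ one at a time. Each repeats an earlier vertex with conditional probability at most $2sj/n$. In the first range of (a), the probability of at least $sj/10$ repetitions is at most $2^{sj}(2c_0)^{sj/10}\le n^{-7j}$. In the second range, the probability of at least $\theta j$ repetitions is at most $(6s^2n^{-\epsilon})^{\theta j}\le n^{-7j}$. There are at most $n^{6j}$ choices of $j$ rows, which proves (a).

Put $\|z\|_*=\EE|\psi_e\cdot z|$, so that $\|z\|_*\le2\ell\|z\|_1/n$. The mean of $|\psi_e\cdot z|$ over the signs is at least $\alpha\max_{u\in S_e}|z_u|$. Also $\mathbb P(S_e\cap Z=\{v\})\ge s/(2n)$ for $v\in Z$. Hence $\|z\|_*\ge\frac\ell{2n}\sum_{v\in Z}|z_v|$, and in particular $|\psi_e\cdot z|\le4n\|z\|_*$. The unit sphere of $\|\cdot\|_*$ has a $\frac1{10}$-net of at most $21^n$ points. By Hoeffding's inequality, $\Av_e|\psi_e\cdot z|\in[0.9,1.1]$ on this net. Then $\Av_e|\psi_e\cdot z|\in[\frac12,2]$ on the whole sphere, which proves (b).

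Finally $\EE G=\EE G'=I$, and each entry is an average of $n^6$ independent variables bounded by $n$. Hoeffding's inequality gives (c).
\end{proof}

The next lemma shows that a small set of rows can represent the unit vectors only with large coefficients. The ordering argument in its proof is that of Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS}.

\begin{Lm}\label{growth.lm}
There is an absolute constant $C_1$ with the following property. Let $\Gamma$ be a set of at most $An$ rows from Lemma \ref{matrix.lm}, where $A\ge1$. Put $B=C_1As^2$, and let $k\ge1$ satisfy $B^k\le n^{1-\epsilon}$. Suppose that
\begin{equation}\label{represent}
\delta_v=\sum_{e\in\Gamma}c_{ve}\psi_e\quad\text{for every vertex }v.
\end{equation}
Then there is a set $\mathcal R$ of pairs $(v,e)$, in which each $v$ occurs at most $B^{k+1}$ times and each $e$ at most $2sB^k$ times, such that
$$\sum_{(v,e)\in\mathcal R}|c_{ve}|\ge\frac n2\Big(\frac{\ell}{4+4\alpha(\theta+1)}\Big)^k.$$
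\end{Lm}

\begin{proof}
Let $Y_0$ be the set of vertices lying in the supports of more than $B/(2s)$ rows of $\Gamma$. For $C_1=40/c_0$ we have $|Y_0|\le c_0n/10$. Start with $Y=Y_0$. As long as some $e\in\Gamma$ has $|S_e\cap Y|>s/2$ and support not contained in $Y$, add its support to $Y$. After $j\le c_0n/s$ additions, (a) gives
$$0.9sj\le|Y|\le|Y_0|+0.6sj,$$
and so $j\le c_0n/(3s)$. The process therefore stops, with $|Y|\le3|Y_0|\le n/2$. Every row of $\Gamma$ whose support is not contained in $Y$ now has $|S_e\setminus Y|\ge s/2$.

Fix $v\notin Y$ and put $Z_0=\{v\}$. Let $R_j$ be the set of rows of $\Gamma$ whose support meets $Z_{j-1}$. Let $Z_j$ be the union of their supports, with $Y$ removed. These sets increase with $j$, and both have at most $B^j$ elements. Let $\mathcal R$ consist of the pairs $(v,e)$ with $v\notin Y$ and $e\in R_{k+1}(v)$. The relation $u\in Z_k(v)$ is symmetric, so each $e$ occurs at most $(s+1)B^k$ times.

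Put $m_j=\sum_{e\in R_j}|c_{ve}|$. The $v$-th coordinate of \eqref{represent} gives $m_1\ge1$. Fix $1\le j\le k$ and order $R_{j+1}$ by decreasing $|c_{ve}|$. An \emph{incidence} is a pair $(e,u)$ with $e\in R_{j+1}$ and $u\in S_e\cap Z_j$. Call it \emph{repeated} if $u\in S_{e'}$ for an earlier row $e'$.

We claim that the first $i$ rows have at most $(\theta+1)i$ repeated incidences. For $i\le|Z_j|$ this follows from (a). Also by (a), any $|Z_j|$ rows have at most $(\theta+1)|Z_j|$ incidences in all. Averaging over subsets of that size proves the claim for larger $i$. By summation by parts, the sum of $|c_{ve}|$ over the repeated incidences is at most $(\theta+1)m_{j+1}$.

For $u\in Z_j$, all rows of $\Gamma$ through $u$ belong to $R_{j+1}$. The $u$-th coordinate of \eqref{represent} bounds $\alpha|c_{ve}|$, for the first incidence $(e,u)$, by
$$\delta_v(u)+\sum_{e':\,v(e')=u}|c_{ve'}|+\alpha\sum_{e':\,(e',u)\text{ repeated}}|c_{ve'}|.$$
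Sum over $u\in Z_j$ and add the repeated incidences. Each row of $R_j$ has at least $s/2$ incidences, so
$$\frac\ell2\,m_j\le1+m_{j+1}+2\alpha(\theta+1)m_{j+1}\le\big(2+2\alpha(\theta+1)\big)m_{j+1}.$$
Iterating this and summing over $v\notin Y$ completes the proof.
\end{proof}

We now pass to signals. Assign distinct integer translates $\varphi_e$ of $\varphi$ to the rows, and let $F$ be the union of their cubes. Define
$$u_z=\sum_e(\psi_e\cdot z)\varphi_e,\qquad U=\{u_z:z\in\RR^n\}.$$
By (c), $\dim U=n$, and the orthogonal projection onto $U$ has kernel
$$K(x,y)=\frac{n^{-5}}{1+\alpha\ell}\sum_{e,e'}(\psi_e^TG^{-1}\psi_{e'})\,\varphi_e(x)\varphi_{e'}(y).$$
From (b), (c) and \eqref{diagonal} we obtain
\begin{equation}\label{kappa}
\|K\|_{\cW}\le\frac{32\ell^2}{1+\alpha\ell},\qquad M_K(F)\le8n.
\end{equation}
Consider any linear map that reconstructs $U$ from at most $An$ samples. Let $\Gamma$ be the set of rows $e$ for which $\varphi_e$ has a nonzero sample. For $e\in\Gamma$, let $u_{c_e}$ be the output for the samples of $\varphi_e$, where $c_e=(c_{ve})_v$. Then $z=\sum_{e\in\Gamma}(\psi_e\cdot z)c_e$ for all $z$, which is \eqref{represent}. For a weighted sampling set $\mu$ and $p<\infty$ we put $w_e=\int\varphi_e^p\,d\mu$.

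\begin{proof}[Proof of Theorem \ref{lowerp.tm}]
Take $\epsilon=1/2$ and $\ell=s$, so that $\theta=28$ and $\alpha=1$. Choose $n$ with $\kappa/64\le s\le\kappa/32$. Then $\|K\|_{\cW}\le\kappa$ by \eqref{kappa}.

The norm $\|u_z\|_p$ is a fixed multiple of $N(z)=(n\Av_e|\psi_e\cdot z|^p)^{1/p}$. By (b) and interpolation, $N(z)\le4s\|z\|_p$. H\"older's inequality gives $\|G'z\|_p\le2N(z)$, so $\|z\|_p\le4N(z)$. Given $J$ and $\Lambda$, we can therefore rescale the weights so that
$$\sum_{e\in\Gamma}w_e|\psi_e\cdot z|^p\le\|z\|_p^p,\qquad \Big\|\sum_{e\in\Gamma}y_ec_e\Big\|_p\le L\Big(\sum_{e\in\Gamma}w_e|y_e|^p\Big)^{1/p},$$
with $L=16s\|J\|\|\Lambda\|$. Testing the first inequality on the unit vectors gives $\sum_ew_e\le n$.

Let $A=c_ps^{p^*-2}$, with $c_p$ so small that $B=C_1As^2\le(s/240)^{p^*}$. Apply Lemma \ref{growth.lm} with $k=\lfloor\log n/(2p^*\log s)\rfloor$, and note that $2sB^k\le B^{k+1}$. If $p<2$, then $\|c_e\|_p\le Lw_e^{1/p}$ gives
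$$\sum_{\mathcal R}|c_{ve}|\le LB^{(k+1)/p'}\sum_ew_e^{1/p}\le Ln(AB^{k+1})^{1/p'}.$$
If $p>2$, fix $v$ and take $y_e={\rm sgn}\,c_{ve}$ for $(v,e)\in\mathcal R$, and $y_e=0$ otherwise. Summing over $v$ gives
$$\sum_{\mathcal R}|c_{ve}|\le L\sum_v\Big(\sum_{e:\,(v,e)\in\mathcal R}w_e\Big)^{1/p}\le LnB^{(k+1)/p}.$$
In both cases,
$$L\ge\tfrac12(s/120)^k(AB^{k+1})^{-1/p^*}\ge2^{k-1}s^{-2}.$$
Since $k\ge c_ps/\log s$ and $s\ge\kappa/64$, the theorem follows after decreasing $c_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerend.tm}]
Take $A=n^b$ and $\epsilon=(1-kb)/2$, and keep $\ell\ge1$ fixed. For large $n$ we have $B^k\le n^{1-\epsilon}$, $2sB^k\le n/(2s)$ and $\alpha(\theta+1)\le1$. Lemma \ref{growth.lm} and Lemma \ref{matrix.lm}(b) give
\begin{equation}\label{lebesgue}
\sum_{e\in\Gamma}\Av_{e'}|\psi_{e'}\cdot c_e|\ge\frac\ell{4n}\sum_{\mathcal R}|c_{ve}|\ge(\ell/8)^{k+1}.
\end{equation}

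(i) Take $\ell=\lambda/16$. Let $\tilde U$ be spanned by the $n$ functions $\sum_{e:\,v(e)=v}\varphi_e$. The oblique projection is
$$Pf=u_z,\qquad z=(G')^{-1}\,n\Av_e\langle f,\varphi_e\rangle\delta_{v(e)}.$$
By (c), $\|z\|_\infty\le4\|f\|_\infty$ for every $f\in L^\infty$. Hence $\|P\|\le16\ell=\lambda$ on $L^\infty$. Each functional $f\mapsto Pf(x)$ is thus represented by an element of $\tilde U$ of norm at most $\lambda$. This proves \eqref{infsup} with $D_4=1/\lambda$.

Testing $R$ on the signals $\sum_{e\in\Gamma}\pm\varphi_e$ gives
$$\|R\|\ge\max_{e'}\sum_{e\in\Gamma}|\psi_{e'}\cdot c_e|,$$
and \eqref{lebesgue} proves the assertion.

(ii) Take $\ell=(\kappa/32)^{1/2}$, so that \eqref{kappa} gives the stated properties of $K$. Rescale the weights so that $\|J\|=1$. Summing the inequalities $\|Ju_{\delta_v}\|\le\|u_{\delta_v}\|_1$ over $v$ gives $\sum_ew_e\le n^6\|\varphi\|_1$. On the other hand,
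$$n^6\|\varphi\|_1\Av_{e'}|\psi_{e'}\cdot c_e|=\|u_{c_e}\|_1\le\|\Lambda\|w_e.$$
Summing over $e\in\Gamma$ and using \eqref{lebesgue}, we obtain $\|\Lambda\|\ge(\ell/8)^{k+1}$.
\end{proof}

\begin{re}
Three finer questions are not settled here. We do not know whether the factor $\beta^2$ in \eqref{count} is needed for nonsymmetric kernels. Theorem \ref{lowerp.tm} does not decide whether the condition number below the threshold can be unbounded for one fixed $\kappa$. For $p=1$, Theorems \ref{one.tm} and \ref{lowerend.tm} identify the best condition number for $O(n^{1+b})$ samples and large $\kappa$ only as $\kappa^{\Theta(1/b)}$.
\end{re}

\end{document}
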